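\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\ve}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of quantitative metric differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azzam and Schul showed that a Lipschitz map from $\bR^n$ into a metric space pulls the metric back to nearly a seminorm on every dyadic cube outside a Carleson family. We give a short, self-contained proof. The seminorm is the norm of the derivative of a Gaussian average of the map. One convexity inequality bounds the error by the defect in Jensen's inequality, and these defects telescope. The packing constant obtained is polynomial in the reciprocal of the allowed error.\\
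{\bf Mathematics Subject Classification (2020):} 26A16, 30L99.\\
{\bf Keywords:} Lipschitz map, metric differential, Carleson packing condition, quantitative differentiation, heat semigroup.
\end{abstract}

\section{Introduction}

Let $\cM$ be a metric space and let $f:\bR^n\to\cM$ be $L$-Lipschitz, that is, $\dist(f(x),f(y))\le L|x-y|$ for all $x,y$. Write $\Delta(\bR^n)$ for the dyadic cubes and $\Delta(R)$ for those contained in $R$. A cube $Q$ has center $x_Q$, sidelength $\side(Q)$ and concentric triple $3Q$. We measure how far the pulled back metric is from a seminorm on $Q$ by
\[
\md(Q):=\frac{1}{\side(Q)}\inf_{\|\cdot\|}\ \sup_{x,y\in Q}\Big|\dist(f(x),f(y))-\|x-y\|\Big|,
\]
with $\|\cdot\|$ ranging over the seminorms on $\bR^n$. This note gives a new proof of the following theorem of Azzam and Schul \cite[Theorem 1.1]{AS14}.

\begin{theorem}\label{t:main}
For every $\delta>0$ there is a constant $C_{\delta,n}$, depending only on $\delta$ and $n$, such that for every metric space $\cM$, every $L$-Lipschitz $f:\bR^n\to\cM$ and every $R\in\Delta(\bR^n)$,
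\[
\sum\{\vol(Q):Q\in\Delta(R),\ \md(3Q)>\delta L\}\le C_{\delta,n}\vol(R).
\]
For $\delta\le1$ one can take $C_{\delta,n}=C_n\,\delta^{-2n}\log(2/\delta)$.
\end{theorem}

The explicit constant is not part of the statement in \cite{AS14}. It comes out of the argument below at no extra cost.

Carleson packing conditions of this kind are a basic tool in uniform rectifiability \cite{DS93}. For Euclidean targets, Dorronsoro's theorem \cite{Dor85} gives one for approximation by affine maps. For Banach targets, uniform affine approximation is possible only when the target is superreflexive \cite{BJLPS99}, which is why one approximates distances in general. Theorem \ref{t:main} is the quantitative counterpart of Kirchheim's theorem \cite{Kir94}: at almost every $z$ there is a seminorm $\|\cdot\|_z$ with
\[
\dist(f(x),f(y))=\|x-y\|_z+o(|x-z|+|y-z|).
\]
For applications see \cite{DaS20,Kra24}. Cheeger \cite{Che12} gives a general framework for quantitative differentiation, and Li \cite{Li14} treats maps from Carnot groups into metric spaces by telescoping powers of distances along lines.

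The only earlier proof of Theorem \ref{t:main} that we know is the original one. It starts from Schul's Carleson estimate for $\tilde\beta$-numbers \cite{Sch09}, applied to the graph of $f$. Two lemmas from \cite{AS12} then show that on most cubes $f$ has nearly constant speed on each line, and nearly the same speed on parallel lines. A seminorm is assembled from these speeds using a convex hull and Carath\'eodory's theorem, and shifted dyadic grids give the passage from $Q$ to $3Q$.

None of these steps is needed here, and no differentiability theorem is used. We regard $f$ as a map into $\ell^\infty$ and let $f_t$ be its heat evolute. For a cube $Q$ of sidelength $r$ and a point $z\in Q$, we take
\[
\|w\|=|\partial_wf_{r^2}(z)|,
\]
which is a seminorm for trivial reasons. Up to small errors, the vectors $\partial_{y-x}f_{r^2}(z)$ and $f(y)-f(x)$ are two averages of the same function: one against a Gaussian, the other over a thin tube from $x$ to $y$. These averages may be far apart in $\ell^\infty$. Lemma \ref{l:defect} shows that their \emph{norms} are close unless Jensen's inequality for the Gaussian has a definite defect.

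Several ingredients are borrowed. Ambrosio and Kirchheim \cite{AK00} identified the metric differential with the norm of a weak$^*$ derivative. Differentiating a semigroup evolute along a net of directions, and using that the integrated norm of the derivative is monotone in time, is Bourgain's method for his discretization theorem \cite{Bou87}; see \cite[Section 2]{GNS12}. Hyt\"onen and Naor \cite{HN19} carried that method over to the heat semigroup and obtained affine approximation for uniformly convex targets. Lemma \ref{l:defect} is a normed-space form of the defect Cauchy--Schwarz inequality familiar from energy increment arguments, and the quantity that we telescope is a standard semigroup interpolation \cite{BGL14}. What we add is the observation that, once the norm in Bourgain's monotone quantity is squared, its increments control individual distances from both sides, for an arbitrary target.

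Section \ref{s:prelim} sets up the heat flow and proves the convexity lemma. Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

The constants implicit in $\lesssim$, $\gtrsim$, $\sim$ and $O(\cdot)$ depend only on $n$. We write $|\cdot|$ both for the Euclidean norm on $\bR^n$ and for the supremum norm on $\ell^\infty$.

The theorem is trivial for $L=0$, so after dividing the metric by $L$ we may take $L=1$. If $q_1,q_2,\dots$ is dense in $\bR^n$, then the map
\[
x\mapsto\big(\dist(f(x),f(q_i))-\dist(f(0),f(q_i))\big)_{i\ge1}\in\ell^\infty
\]
induces the same distances on $\bR^n$ as $f$ (this is Fr\'echet's embedding). From now on, then, $f:\bR^n\to\ell^\infty$ is $1$-Lipschitz. Integrals and derivatives of $\ell^\infty$-valued functions are taken coordinate by coordinate. Clearly $|\int g\,d\mu|\le\int|g|\,d\mu$.

\subsection{Heat flow}

For $t>0$ put
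\[
h_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t},\qquad H_tg=h_t*g,\qquad f_t=H_tf.
\]
Then $h_t$ is a probability density, $\int|x|^2h_t(x)\,dx=nt$, and $H_sH_t=H_{s+t}$. Hence the coordinates of $f_t$ are smooth and $1$-Lipschitz, and for $w\in\bR^n$ and $0<s<t$,
\begin{equation}\label{e:heat}
|f_t-f|\le\sqrt{nt},\qquad|\partial_wf_t|\le|w|,\qquad\partial_wf_t=H_{t-s}\,\partial_wf_s.
\end{equation}
Here $\partial_w=\sum_jw_j\partial_j$. The formula for $h_t$ also shows that
\begin{equation}\label{e:lower}
h_t(x)\gtrsim r^{-n}\qquad\text{when }\tfrac12r^2\le t\le2r^2\text{ and }|x|\le6\sqrt n\,r.
\end{equation}

\subsection{The defect in Jensen's inequality}

\begin{lemma}\label{l:defect}
Let $g:\bR^n\to\ell^\infty$ be bounded with Borel coordinates. Let $\mu$ and $\nu$ be Borel probability measures with $\theta\nu\le\mu$, where $0<\theta<1$. Then
\[
\theta\left(\Big|\int g\,d\nu\Big|-\Big|\int g\,d\mu\Big|\right)^2\le\int|g|^2\,d\mu-\Big|\int g\,d\mu\Big|^2.
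\]
\end{lemma}

\begin{proof}
Write $\mu=\theta\nu+(1-\theta)\nu'$ with $\nu'$ a probability measure. Let $a,b,c$ be the norms of the integrals of $g$ against $\nu,\nu',\mu$ respectively. The triangle inequality and the Cauchy--Schwarz inequality give
\[
c\le\theta a+(1-\theta)b,\qquad\theta a^2+(1-\theta)b^2\le\int|g|^2\,d\mu.
\]
Expanding the squares, we get
\[
\theta(a-c)^2+(1-\theta)(b-c)^2\le\int|g|^2\,d\mu-2c^2+c^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\ve=2^{-m}$, where the integer $m\ge1$ will be chosen later. Fix a set $V$ of unit vectors, with $\#V\lesssim\ve^{1-n}$, such that every unit vector is within $\ve$ of $V$. Define
\[
E_t=\sum_{v\in V}|\partial_vf_t|^2,
\]
so that $0\le E_t\le\#V$. For $r>0$, with $t=r^2$ and $s=\ve^2r^2$, define
\begin{equation}\label{e:D}
D_r=H_{t-s}E_s-E_t=\sum_{v\in V}\Big(H_{t-s}\big(|\partial_vf_s|^2\big)-|H_{t-s}\,\partial_vf_s|^2\Big).
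\end{equation}
Each summand is nonnegative by Jensen's inequality.

\begin{proposition}\label{p:main}
There is $A=A(n)\ge1$ such that for every cube $Q$ of sidelength $r$ and every $z\in Q$,
\[
\md(3Q)\le A\Big(\ve+\sqrt{\ve^{1-n}D_r(z)}\Big).
\]
\end{proposition}

\begin{proof}
Let $s,t$ be as in \eqref{e:D} and put $\|w\|=|\partial_wf_t(z)|$. This is a seminorm, and $\|w\|\le|w|$. Given distinct $x,y\in3Q$, set $\ell=|x-y|\le3\sqrt n\,r$ and pick $v\in V$ with $|y-x-\ell v|\le\ve\ell$. We compare two averages of $g=\partial_vf_s$.

First let $\mu$ be the measure with density $h_{t-s}(z-\cdot)$. By \eqref{e:heat} we have $\int g\,d\mu=\partial_vf_t(z)$, so
\begin{equation}\label{e:mu}
\ell\,\Big|\int g\,d\mu\Big|=\|\ell v\|=\|x-y\|+O(\ve r).
\end{equation}

Next let $\nu$ be normalized Lebesgue measure on the tube
\[
T=\{x+p+\tau v:\ p\perp v,\ |p|\le\ve r,\ 0\le\tau\le\ell\}
\]
(a segment if $n=1$). Integrating in $\tau$ shows that $\ell\int g\,d\nu$ is the average over $p$ of $f_s(x+p+\ell v)-f_s(x+p)$. The points $x+p+\ell v$ and $x+p$ are within $O(\ve r)$ of $y$ and $x$ respectively, and $|f_s-f|\le\sqrt n\,\ve r$. Therefore
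\begin{equation}\label{e:nu}
\ell\,\Big|\int g\,d\nu\Big|=|f(x)-f(y)|+O(\ve r).
\end{equation}

The tube lies within distance $6\sqrt n\,r$ of $z$, and $\frac34r^2\le t-s\le r^2$. So \eqref{e:lower} gives $\theta\nu\le\mu$ for some
\[
\theta\sim r^{-n}\vol(T)\sim\ve^{n-1}\ell/r,
\]
and $\theta\le\mu(T)<1$. The right side of Lemma \ref{l:defect} is one of the summands of $D_r(z)$. Hence the left sides of \eqref{e:mu} and \eqref{e:nu} differ by at most
\[
\ell\sqrt{D_r(z)/\theta}\lesssim\sqrt{\ell r}\,\sqrt{\ve^{1-n}D_r(z)}\lesssim r\sqrt{\ve^{1-n}D_r(z)}.
\]
Dividing by $3r$ and taking the supremum over $x,y$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The sum in the theorem decreases as $\delta$ increases, so assume $\delta\le1$. Replacing $f(x)$ by $f(\lambda x)/\lambda$ with $\lambda=\side(R)$, assume also that $\side(R)=1$. Let $m$ be the least integer for which $\ve=2^{-m}$ satisfies $2A\ve\le\delta$. Then $\ve\sim\delta$ and $1\le m\lesssim\log(2/\delta)$.

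If $\side(Q)=r$ and $\md(3Q)>\delta$, then Proposition \ref{p:main} forces $D_r>\ve^{n+1}$ at every point of $Q$. The dyadic cubes of a given size do not overlap, so
\begin{equation}\label{e:cheb}
\sum\{\vol(Q):Q\in\Delta(R),\ \md(3Q)>\delta\}\le\ve^{-n-1}\sum_{k\ge0}\int_RD_{2^{-k}}.
\end{equation}

To bound the last sum, set
\[
e_k=\big(H_{2-4^{-k}}E_{4^{-k}}\big)(x_R)\in[0,\#V],\qquad k\ge0.
\]
For $r=2^{-k}$, the times in \eqref{e:D} are $t=4^{-k}$ and $s=4^{-k-m}$. We have $D_r\ge0$ everywhere, and $h_{2-t}(x_R-\cdot)\gtrsim1$ on $R$ by \eqref{e:lower}. Thus
\[
\int_RD_r\lesssim(H_{2-t}D_r)(x_R)=(H_{2-s}E_s)(x_R)-(H_{2-t}E_t)(x_R)=e_{k+m}-e_k.
\]
These differences telescope: for every $K\ge1$,
\[
\sum_{k=0}^{K-1}(e_{k+m}-e_k)=\sum_{j=0}^{m-1}(e_{K+j}-e_j)\le m\,\#V\lesssim m\,\ve^{1-n}.
\]
So the right side of \eqref{e:cheb} is $\lesssim m\,\ve^{-2n}\lesssim\delta^{-2n}\log(2/\delta)$.
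\end{proof}

\begin{remark}
The zero seminorm shows that $\md(3Q)\le\sqrt n\,L$ for every $Q$. Summing Theorem \ref{t:main} over $\delta=2^{-j}$, $j\ge0$, therefore gives a Carleson measure estimate: for each $p>2n$,
\[
\sum_{Q\in\Delta(R)}\md(3Q)^p\vol(Q)\le C_{p,n}L^p\vol(R).
\]
\end{remark}

\begin{thebibliography}{BJLPS99}

\bibitem[AK00]{AK00}
L.~Ambrosio and B.~Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. \textbf{318} (2000), 527--555.

\bibitem[AS12]{AS12}
J.~Azzam and R.~Schul, \emph{Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps}, Geom. Funct. Anal. \textbf{22} (2012), 1062--1123.

\bibitem[AS14]{AS14}
J.~Azzam and R.~Schul, \emph{A quantitative metric differentiation theorem}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1351--1357. arXiv:1111.2561.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

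\bibitem[BJLPS99]{BJLPS99}
S.~Bates, W.~B. Johnson, J.~Lindenstrauss, D.~Preiss, and G.~Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. \textbf{9} (1999), 1092--1127.

\bibitem[Bou87]{Bou87}
J.~Bourgain, \emph{Remarks on the extension of Lipschitz maps defined on discrete sets and uniform homeomorphisms}, Geometrical aspects of functional analysis (1985/86), Lecture Notes in Math., vol.~1267, Springer, 1987, 157--167.

\bibitem[Che12]{Che12}
J.~Cheeger, \emph{Quantitative differentiation: a general formulation}, Comm. Pure Appl. Math. \textbf{65} (2012), 1641--1670.

\bibitem[DaS20]{DaS20}
G.~C. David and R.~Schul, \emph{Quantitative decompositions of Lipschitz mappings into metric spaces}, arXiv:2002.10318.

\bibitem[Dor85]{Dor85}
J.~R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

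\bibitem[DS93]{DS93}
G.~David and S.~Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr., vol.~38, Amer. Math. Soc., 1993.

\bibitem[GNS12]{GNS12}
O.~Giladi, A.~Naor, and G.~Schechtman, \emph{Bourgain's discretization theorem}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 817--837. arXiv:1110.5368.

\bibitem[HN19]{HN19}
T.~Hyt\"onen and A.~Naor, \emph{Heat flow and quantitative differentiation}, J. Eur. Math. Soc. \textbf{21} (2019), 3415--3466. arXiv:1608.01915.

\bibitem[Kir94]{Kir94}
B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem[Kra24]{Kra24}
J.~Krandel, \emph{Weak Carleson conditions in uniformly rectifiable metric spaces: the WCD and alpha numbers}, arXiv:2403.14479.

\bibitem[Li14]{Li14}
S.~Li, \emph{Coarse differentiation and quantitative nonembeddability for Carnot groups}, J. Funct. Anal. \textbf{266} (2014), 4616--4704. arXiv:1304.6633.

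\bibitem[Sch09]{Sch09}
R.~Schul, \emph{Bi-Lipschitz decomposition of Lipschitz functions into a metric space}, Rev. Mat. Iberoam. \textbf{25} (2009), 521--531.

\end{thebibliography}

\end{document}
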